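\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{On a theorem of Addington and Tighe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \tf {\mathrm{tf}}
\DeclareMathOperator \Res {Res}
\DeclareMathOperator \diag {diag}

\newtheorem* {main_thm*} {Main Theorem}
\newtheorem {thm} {Theorem} [section]
\newtheorem {prop} [thm] {Proposition}
\theoremstyle {remark}
\newtheorem {rmk} [thm] {Remark}
\newtheorem* {rmks*} {Remarks}

\renewcommand \labelenumi {(\alph{enumi})}

\begin{document}

\maketitle

\begin{abstract}
Let $Y_t$ be the Aspinwall--Morrison family of Calabi--Yau 3-folds, and let $\xi = e^{2\pi i/5}$. Addington and Tighe showed, with the help of a computer, that for very general $t$ the integral Hodge structures of $Y_t, Y_{\xi t}, \dotsc, Y_{\xi^4 t}$ are pairwise non-isomorphic. We give a short proof by hand. The Picard--Lefschetz formula shows that the monodromy around $t=1$ is trivial modulo 25, and this is incompatible with the five-fold symmetry that an isomorphism would force on the integral lattice.
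\end{abstract}

\section*{Introduction}

Here are four ways in which two smooth projective Calabi--Yau 3-folds $X$ and $Y$ can resemble each other, from strongest to weakest:
\begin{enumerate}
\item[(i)] they are birational;
\item[(ii)] their bounded derived categories of coherent sheaves are equivalent;
\item[(iii)] the Hodge structures $H^3(X,\Z)_\tf$ and $H^3(Y,\Z)_\tf$ are isomorphic;\footnote{The subscript tf means the quotient by the torsion subgroup. Calabi--Yau means that the canonical bundle is trivial and $b_1=0$.}
\item[(iv)] the Hodge structures $H^3(X,\Q)$ and $H^3(Y,\Q)$ are isomorphic.
\end{enumerate}
Bridgeland \cite{bridgeland} proved that (i) implies (ii). That (ii) implies (iii) is an observation of Addington \cite[footnote 8]{adm}, proved in detail by Ottem and Rennemo \cite[Prop.~2.1]{or}.

The gap between (iii) and (iv) can be seen in a family $Y_t$ introduced by Aspinwall and Morrison \cite{am}, whose members are crepant resolutions of quotients of the quintics
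\[ Q_t = \{ z_0^5 + \dotsb + z_4^5 = 5t\, z_0 \dotsm z_4 \} \subset \P^4, \qquad t^5 \ne 1, \]
by a non-Abelian group of order 125. Put $\xi = e^{2\pi i/5}$. Szendr\H oi \cite{sz} proved that $Y_t$ and $Y_{\xi t}$ satisfy (iv) and are in general not isomorphic, and he conjectured that (i) fails as well. Addington and Tighe settled the conjecture by showing that (iii) already fails. The purpose of this note is to give a simpler proof of their result:

\begin{main_thm*}[Addington--Tighe \cite{at}]
For all $t$ outside a countable set, the five Hodge structures
\[ H^3(Y_{\xi^j t},\Z)_\tf, \qquad j = 0,1,2,3,4, \]
are pairwise non-isomorphic, even if polarizations are ignored. Hence no two of the 3-folds $Y_{\xi^j t}$ are derived equivalent or birational.
\end{main_thm*}

\begin{rmks*} \
\begin{enumerate}
\item The only part of the Hodge decomposition that enters our proof is the line $H^{3,0}$.
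\item The paper \cite{at} also determines the torsion in $H^3(Y_t,\Z)$. We neither use nor recover that result.
\end{enumerate}
\end{rmks*}

We keep the two-step outline of \cite{at}. Rescaling one coordinate gives an isomorphism $g\colon Q_t \to Q_{\xi t}$, and thus an operator $g^*$ of order 5 on $H^3(Y_0,\Q)$. The first step reduces the theorem to the claim that $g^*$ does not preserve the lattice $\Lambda = H^3(Y_0,\Z)_\tf$. For this we need only that the periods of the holomorphic 3-form are linearly independent functions of $t$.

The second step is to prove the claim, and here the two proofs differ. Addington and Tighe describe $H^3(Q_0,\Z) \cong \Z^{204}$ through the intersection numbers of 625 real 3-cycles, compare it with $\Lambda$ using Cartan--Leray spectral sequences, and finish with lattice computations in Magma. We look instead at the monodromy $T$ around $t=1$. A vanishing sphere in $Q_t$ covers its image in $Y_t$ five times, from which we get $T \equiv 1 \pmod{25}$ on $\Lambda$ (\S\ref{monodromy}). Integration over a torus gives a surjection $\ell\colon \Lambda \to \Z$ with $\ell \circ g^* = \ell \circ T$ (\S\ref{torus}). If $g^*$ preserved $\Lambda$, we would find that
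\[ 0 = \ell \circ (1 + g^* + \dotsb + g^{*4}) \equiv 5\ell \pmod{25}, \]
which is absurd.

The sphere, the torus, and the relation between $g$ and $T$ are familiar from the work of Candelas, de la Ossa, Green, and Parkes on the mirror quintic \cite{cogp}. The special role of $t=1$ was noticed by Aspinwall and Morrison \cite[\S4]{am}: the fiber there has five $\Z/5$-quotients of nodes, the fibers over $\xi, \dotsc, \xi^4$ have one node each, and the corresponding exponents in their genus-1 partition function differ by a factor of 25. Divisibility of $T-1$ also appears in Doran and Morgan's study of integral variations of Hodge structure. They explain in \cite[\S1.4]{dm} that homological mirror symmetry predicts divisibility by the order of the fundamental group of the mirror, which in our case is 25. Our contribution is to check this divisibility directly and to deduce the theorem from it.


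\section{Rational cohomology of the Dwork pencil}

\subsection{Preliminaries} \label{prelim}

Let $f_t = z_0^5 + \dotsb + z_4^5 - 5t\,z_0 \dotsm z_4$. The quintics $Q_t = \{f_t = 0\}$ form a smooth family over $B = \{ t \in \C : t^5 \ne 1 \}$. Each is preserved by the group
\[ A = \bigl\{ \diag(\xi^{a_0}, \dotsc, \xi^{a_4}) : \textstyle\sum a_i \equiv 0 \bmod 5 \bigr\} / \text{scalars}, \]
of order 125, and by the cyclic permutation
\[ g_3(z_0:z_1:z_2:z_3:z_4) = (z_1:z_2:z_3:z_4:z_0). \]
The elements
\[ g_1 = \diag(1,\xi,\xi^2,\xi^3,\xi^4), \qquad g_2 = \diag(1,\xi,\xi^3,\xi,1) \]
generate a subgroup $H \subset A$ of index 5. Aspinwall and Morrison's group is $G = H \rtimes \langle g_3 \rangle$.

The map $g = \diag(\xi^{-1},1,1,1,1)$ satisfies $g^* f_{\xi t} = f_t$, so it is an automorphism of the whole family, covering the rotation $t \mapsto \xi t$. In particular, the maps $g^*\colon H^3(Q_{\xi t},\Q) \to H^3(Q_t,\Q)$ turn parallel transport along a rotated path $\xi\gamma$ into parallel transport along $\gamma$. Since $g$ commutes with $A$, they respect the local system
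\[ V_t := H^3(Q_t,\Q)^A. \]
We abbreviate $V_0$ to $V$.

\subsection{Residue computations}

We use Griffiths' description of the cohomology of a hypersurface \cite{griffiths}, \cite[\S6.1]{voisin}. The residue map
\[ \Res\colon H^4(\P^4 \setminus Q_t, \Q) \to H^3(Q_t,\Q), \]
normalized to be defined over $\Q$, is an isomorphism compatible with parallel transport and with linear changes of coordinates. If
\[ \Omega = \sum_i (-1)^i z_i\, dz_0 \wedge \dotsb \wedge \widehat{dz_i} \wedge \dotsb \wedge dz_4, \]
then $H^{3,0}(Q_t)$ is spanned by $\omega_t := \Res(\Omega/f_t) \in V_t \otimes \C$. At $t=0$, a basis of $H^3(Q_0,\C)$ is given by the classes
\begin{equation} \label{basis}
\Res \frac{z_0^{m_0} \dotsm z_4^{m_4}\, \Omega}{f_0^{k+1}}, \qquad 0 \le m_i \le 3, \quad \textstyle\sum m_i = 5k, \quad 0 \le k \le 3.
\end{equation}
Write $e_k$ for the one with $m_0 = \dotsb = m_4 = k$.

\begin{prop} \label{invariants} \
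\begin{enumerate}
\item The classes $e_0, \dotsc, e_3$ form a basis of $V \otimes \C$, and for all $t \in B$ we have $V_t = H^3(Q_t,\Q)^G$.
\item On $V$ we have $1 + g^* + \dotsb + g^{*4} = 0$ and $\det g^* = 1$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The exponents of $\xi$ in the $i$th entries of $g_1$ and $g_2$ are $i$ and $i(i+1)/2$ modulo 5. Each class \eqref{basis} is therefore an eigenvector for $H$, and is invariant exactly when
\[ \sum m_i = \sum i\, m_i = \sum i^2 m_i = 0 \quad \text{in } \F_5. \]
These three equations are independent. They are satisfied by the affine functions $m_i = \alpha + \beta i$, because $1$, $i$, $i^2$, and $i^3$ all sum to zero over $\F_5$, and by counting dimensions there are no other solutions. As $m_i$ omits the value 4, we must have $\beta = 0$. So the $H$-invariants are spanned by $e_0, \dotsc, e_3$.

These four classes are also fixed by $A$ and by the even permutation $g_3$. Thus $H$, $A$, and $G$ have the same invariants at $t=0$, and by parallel transport at every $t$. \medskip

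(b) This follows from $g^* e_k = \xi^{-k-1} e_k$.
\end{proof}

For a path $\gamma$ in $B$ from 0 to $t$, let $\omega(\gamma) \in V \otimes \C$ be the result of transporting $\omega_t$ back along $\gamma$. This defines a holomorphic function on the universal cover $\tilde B$ of $B$. From $g^*\omega_{\xi t} = \xi^{-1}\omega_t$ we get
\begin{equation} \label{rotate}
g^* \omega(\xi\gamma) = \xi^{-1} \omega(\gamma).
\end{equation}

\begin{prop} \label{scalars}
There is a countable set $\Sigma \subset B$ with the following property: if $\gamma$ is a path from $0$ to a point of $B \setminus \Sigma$, then every $\Q$-linear endomorphism of $V$ that has $\omega(\gamma)$ as an eigenvector is a scalar.
\end{prop}
\begin{proof}
Differentiating $\Omega/f_t$ shows that the $k$th derivative of $\omega$ at $t=0$ is $5^k k!\, e_k$ for $0 \le k \le 3$. So no proper subspace of $V \otimes \C$ contains the image of $\omega$, and by the identity theorem the preimage in $\tilde B$ of any proper subspace is countable. The non-scalar endomorphisms of $V$ are countable in number, and each has finitely many eigenspaces in $V \otimes \C$, all of them proper. Take the union of the preimages of these eigenspaces, and let $\Sigma$ be its image in $B$.
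\end{proof}

\subsection{Integration over a torus} \label{torus}

Put $c = 2e^{-\pi i/5}$, so that $\xi c = 2e^{\pi i/5}$. Consider the loop that runs straight from 0 to $\xi c$, follows the short arc of $|t| = 2$ to $c$, and returns straight to 0. It bounds a sector that contains 1 and no other fifth root of unity. Let $T\colon V \to V$ be parallel transport around this loop.

\begin{prop} \label{functional}
There is a non-zero linear map $\ell\colon V \to \Q$ such that $\ell \circ g^* = \ell \circ T$.
\end{prop}
\begin{proof}
Fix an orientation of the 4-torus $M = \{ |z_0| = \dotsb = |z_4| \} \subset \P^4$. For $|t| > 1$, the triangle inequality shows that $M$ is disjoint from $Q_t$, so we can define
\[ \ell_t\colon V_t \to \Q, \qquad \ell_t(x) = \int_M \Res^{-1}(x). \]
Since $M$ does not depend on $t$, these maps are compatible with parallel transport in the region $|t|>1$. Since $g$ acts on $M$ by a translation, they satisfy $\ell_t \circ g^* = \ell_{\xi t}$. And as $t \to \infty$,
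\[ t\, \ell_t(\omega_t) = \int_M \frac{t\,\Omega}{f_t} \longrightarrow -\frac15 \int_M \frac{\Omega}{z_0 \dotsm z_4} = \pm\frac{(2\pi i)^4}{5}, \]
so $\ell_t \ne 0$ for large $t$, and hence whenever $|t|>1$.

For $x \in V$, write $x_c$ and $x_{\xi c}$ for its transports along the two straight sides of the sector, and set $\ell(x) = \ell_c(x_c)$. Transport along the arc takes $x_{\xi c}$ to $(Tx)_c$, while $g^*$ takes $x_{\xi c}$ to $(g^*x)_c$. Therefore
\[ \ell(Tx) = \ell_{\xi c}(x_{\xi c}) = \ell(g^*x). \qedhere \]
\end{proof}


\section{The Aspinwall--Morrison example}

\subsection{Description of the family and its lattice} \label{family}

We need the following facts about the construction of $Y_t$, for which see \cite[\S1, especially Props.~1.3--1.5]{sz}. For $t \in B$, the group $G$ acts freely on the complement $Q_t^\circ \subset Q_t$ of the 50 points that have only two non-zero coordinates. The 3-fold $Y_t$ is a resolution of $Q_t/G$ that leaves the open set $Q_t^\circ/G$ unchanged. These resolutions form a smooth family of Calabi--Yau 3-folds over $B$, with $h^{2,1} = 1$ and thus $b_3 = 4$.

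Let $p\colon Q_t^\circ \to Y_t$ be the natural map, a Galois covering of its image with group $G$. Deleting finitely many points from a real 6-manifold does not change $H^3$, so we get a map of local systems
\[ p^*\colon H^3(Y_t,\Q) \to H^3(Q_t^\circ,\Q)^G = V_t. \]
Write $[C]$ for the Poincar\'e dual of a 3-cycle $C$ in $Q_t$ or $Y_t$. Any 3-cycle $C$ in $Q_t$ can be moved into $Q_t^\circ$, and then
\[ p^*[p_*C] = \sum_{h \in G} [hC]. \]
Such sums span the $G$-invariants, so $p^*$ is surjective. Both sides have dimension 4, so it is an isomorphism. It takes $H^{3,0}(Y_t)$ to $\C\omega_t$, because a holomorphic 3-form on $Q_t^\circ$ extends to $Q_t$ by Hartogs' theorem.

Thus $p^*$ identifies $H^3(Y_t,\Z)_\tf$ with a lattice $\Lambda_t \subset V_t$ of full rank, and parallel transport carries these lattices to one another. We abbreviate $\Lambda_0$ to $\Lambda$.

\subsection{Analysis of the monodromy} \label{monodromy}

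Recall the Picard--Lefschetz formula. Suppose that a proper holomorphic map from a complex 4-fold to a disc has finitely many critical points, all non-degenerate and all in the central fiber, and let $S_1, \dotsc, S_n$ be their vanishing spheres in a nearby fiber, with any orientations. Then the monodromy on $H^3$ of that fiber is
\begin{equation} \label{PL}
x \mapsto x \pm \sum_j \Bigl( \int_{S_j} x \Bigr) [S_j],
\end{equation}
where the one overall sign depends on the direction of the loop. (See \cite[\S3.2.1]{voisin} for a single critical point; several critical points contribute twists with disjoint supports.)

\begin{prop} \label{mod25}
For every $x \in \Lambda$ we have $Tx - x \in 25\Lambda$.
\end{prop}
\begin{proof}
By parallel transport, it suffices to prove this for $\Lambda_s$, where $s>1$ is real and close to 1, and for the monodromy along a small circle around 1.

At a singular point of $Q_1$ we have $z_i^5 = z_0 \dotsm z_4$ for all $i$. This common value cannot be zero, so we may scale it to 1. Hence the singular points are the 125 translates of $(1:1:1:1:1)$ by $A$. Near this point write $z_i = e^{u_i}$ with $\sum u_i = 0$. The equation $f_t = 0$ becomes
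\[ t = \tfrac15 \sum e^{5u_i} = 1 + \tfrac52 \sum u_i^2 + \dotsb. \]
This series has real coefficients and a positive definite quadratic part. So the critical point is non-degenerate, and by the Morse lemma its vanishing sphere $S \subset Q_s$ is the set of real solutions $u$ for $t=s$. Choose an orientation of $S$. The translates $aS$ for $a \in A$ are the 125 vanishing spheres; they are disjoint and lie in $Q_s^\circ$.

Now $g_3$ permutes the $u_i$, so it maps $S$ to itself. It acts freely because $S \subset Q_s^\circ$, and it preserves the orientation because its order is odd. Thus
\[ L := p(S) \cong S/\langle g_3 \rangle \]
is an oriented 3-manifold in $Y_s$, the map $S \to L$ has degree 5, and $p^{-1}(L)$ is the disjoint union of the oriented spheres $hS$ for $h \in H$.

This gives two factors of 5. First, if $x = p^*y$ with $y \in H^3(Y_s,\Z)$, then $x$ is $A$-invariant by Proposition \ref{invariants}(a), so for all $a \in A$ we have
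\[ \int_{aS} x = \int_S x = 5 \int_L y. \]
Second, the class $p^*[L] = \sum_{h \in H} [hS]$ is $A$-invariant for the same reason, so summing over the five cosets of $H$ in $A$ gives
\[ \sum_{a \in A} [aS] = 5\, p^*[L]. \]
By \eqref{PL}, the monodromy changes $x$ by $\pm 25 \bigl( \int_L y \bigr)\, p^*[L]$, which lies in $25\Lambda_s$.
\end{proof}

\begin{prop} \label{not_preserved}
The operator $g^*$ on $V$ does not map $\Lambda$ into itself.
\end{prop}
\begin{proof}
Rescale the map $\ell$ of Proposition \ref{functional} so that $\ell(\Lambda) = \Z$. By Proposition \ref{mod25},
\[ \ell(g^*x) = \ell(Tx) \equiv \ell(x) \pmod{25} \qquad \text{for all } x \in \Lambda. \]
Choose $x \in \Lambda$ with $\ell(x) = 1$. If $g^*\Lambda \subset \Lambda$, then we can apply the congruence repeatedly to get $\ell(g^{*j}x) \equiv 1$ for all $j \ge 0$. Proposition \ref{invariants}(b) then gives
\[ 0 = \ell(x + g^*x + \dotsb + g^{*4}x) \equiv 5 \pmod{25}, \]
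a contradiction.
\end{proof}

\begin{rmk}
If we divide by $H$ rather than $G$, then $S$ embeds in the quotient and only the second factor of 5 remains. The last congruence becomes $0 \equiv 5 \pmod 5$, and there is no contradiction. This is as it should be, since $g$ does descend to an isomorphism $Q_t/H \to Q_{\xi t}/H$.
\end{rmk}

\subsection{End of the proof}

Let $t \in B \setminus \Sigma$, with $\Sigma$ as in Proposition \ref{scalars}, and choose a path $\gamma$ from 0 to $t$. Suppose that
\[ H^3(Y_{\xi^j t},\Z)_\tf \cong H^3(Y_{\xi^k t},\Z)_\tf \]
as Hodge structures, where $j \not\equiv k \pmod 5$. Applying $p^*$ and transporting back along $\xi^j\gamma$ and $\xi^k\gamma$, we obtain an automorphism $\eta$ of $\Lambda$ that carries the line $\C\omega(\xi^j\gamma)$ to the line $\C\omega(\xi^k\gamma)$.

By \eqref{rotate}, these lines are spanned by $(g^*)^{-j}\omega(\gamma)$ and $(g^*)^{-k}\omega(\gamma)$. So $\omega(\gamma)$ is an eigenvector of $(g^*)^k \circ \eta \circ (g^*)^{-j}$, which must therefore be a scalar $r \in \Q$. Taking determinants gives $r^4 = \det\eta = \pm1$, so $r = \pm 1$. Thus $(g^*)^{j-k} = \pm\eta$ preserves $\Lambda$. Since $g^*$ has order 5, it is a power of $(g^*)^{j-k}$, so it preserves $\Lambda$ too, contradicting Proposition \ref{not_preserved}.

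This proves the first assertion of the Main Theorem. The second follows from the implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) quoted in the introduction. \qed

\end{document}
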